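# Tableau and closed formulas for Kostka–Shoji polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoji identified his Kostka functions $K^-_{\lambda\mu}(t_1,\dots,t_r)$ with an alternating sum of Finkelberg and Ionov. We replace this sum by a positive tableau formula. The formula holds for all $\lambda,\mu$, and more generally for every dominant Lusztig datum on a cyclic quiver. We also prove a closed formula for $K^+_{\lambda\mu}$, correcting Shoji's. Finally, we prove the Orr–Shimozono vanishing and positivity conjecture for paths and cycles with any orientation, and disprove it for general quivers.

## 1. Introduction

### 1.1. Definitions

Let $Q$ be a quiver, with an alphabet $X_i$ for each vertex and a variable $t_h$ for each arrow. Suppose that positions $1,\dots,M$ are coloured by vertices. For $\gamma\in\mathbb Z^M$ let $\gamma^{(i)}$ be the subsequence of colour $i$, and define $s_\gamma=\prod_i s_{\gamma^{(i)}}[X_i]$ by Jacobi–Trudi determinants. The raising operator $R_{uv}$ adds $\epsilon_u-\epsilon_v$ to the subscript. We use plethystic notation, with $\Omega[X]=\sum_n h_n[X]$.

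Give each position a variable $x_u$, put $\rho^{(i)}=(\dots,2,1,0)$, and let
$$\pi f=\sum_w \operatorname{sgn}(w)\,w(x^\rho f)\Big/\sum_w\operatorname{sgn}(w)\,w(x^\rho),$$
summed over colour-preserving permutations. The coefficient of $s_\lambda$ in $s_\gamma$ is the multiplicity of the irreducible character $\lambda$ in $\pi x^\gamma$. So coefficients can be computed by replacing $R_{uv}$ with $x_u/x_v$ and applying $\pi$.

A *Lusztig datum* consists of a division of the positions into consecutive blocks $A_1,\dots,A_m$, a colour $i_k$ for each block, and a weight $\mu\in\mathbb Z^M$. It is *dominant* if every $\mu^{(i)}$ is a partition. The quiver Kostka–Shoji polynomials $\mathcal K_\lambda$ of Orr and Shimozono [OS1] are given by
$$\sum_\lambda \mathcal K_\lambda s_\lambda=\prod_{h:i\to j}\ \prod_{\substack{k<l\\ i_k=i,\ i_l=j}}\ \prod_{u\in A_k,\,v\in A_l}(1-t_hR_{uv})^{-1}\,s_\mu .\tag{1}$$
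They are graded multiplicities in the Euler characteristic of a vector bundle $\mathcal W^\mu$ on Lusztig's convolution variety $\mathcal W$. Adding a constant to all entries of $\lambda$ and $\mu$ does not change them, so requiring $\mu\ge0$ loses nothing.

For Shoji's functions, take $r\ge2$, give position $u$ the colour $u \bmod r$, and read the indices of $t_u$ and $X_u$ modulo $r$. Identify an $r$-partition $\mu$ with the sequence $(\mu^{(1)}_1,\dots,\mu^{(r)}_1,\mu^{(1)}_2,\dots)$. Put $|\mu|_p=\mu_1+\dots+\mu_p$. For $r$-partitions of equal size, $\lambda\le\mu$ means $|\lambda|_p\le|\mu|_p$ for all $p$.

Let $\phi$ be the substitution $X_k\mapsto X_k-t_{k-1}X_{k-1}$, and let $\langle\,,\rangle$ be the Hall product. Fix a total order refining $\le$. By [Sh, Proposition 2.12] there are unique functions $P^\pm_\mu=s_\mu+(\text{lower terms})$ with $\langle\phi^{-1}P^+_\lambda,P^-_\mu\rangle=0$ for $\lambda\ne\mu$. The Kostka functions are defined by $s_\lambda=\sum_\mu K^\pm_{\lambda\mu}P^\pm_\mu$.

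### 1.2. Previous results

The main theorem of [Sh], conjectured in [FI], says that $K^-_{\lambda\mu}$ is given by (1) for the cyclic quiver $k\to k+1$, with blocks of size one coloured $1,2,\dots,r,1,2,\dots$. Positivity of $K^-$ then follows from cohomology vanishing [FI, H]. Kato [K1] proved positivity of both $K^-$ and $K^+$ by realizing them as graded multiplicities in modules over a parahoric Lie algebra. For $K^-$ these are level one Demazure modules.

Orr and Shimozono [OS1] made two conjectures for dominant data.

1. For every quiver, $H^{>0}(\mathcal W,\mathcal W^\mu)=0$, and hence $\mathcal K_\lambda$ has nonnegative coefficients.
2. For oriented cycles and paths, $\mathcal K_\lambda$ counts catabolizable multitableaux.

For the one-loop quiver, the tableau formula is due to Blasiak–Morse–Pun [BMP] and the vanishing to Kato [K2]; see also [G]. For cycles with $r\ge2$, the tableau formulas I know [LS, OS2] require a periodic datum whose weight is concentrated at the last vertex. For other quivers, vanishing was known for special data, through Panyushev's criterion [P, H].

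### 1.3. New results

Let $Q$ be the cyclic quiver on $\mathbb Z/r$, $r\ge1$, with the variable $t_i$ on $i\to i+1$. Fix a Lusztig datum. Let $T=(T_i)$ be an $r$-tuple of semistandard tableaux in which the letter $u$ occurs $\mu_u$ times in total. For $k=1,\dots,m$, perform the following step, where $i=i_k$ and $a=|A_k|$.

> **Step $k$.** Require that, for each $j\le a$, every copy of the $j$-th letter of $A_k$ lies in row $j$ of $T_i$. Erase these letters. Remove what remains of the first $a$ rows of $T_i$, and read it row by row, from bottom to top, as a word $U_k$. Then replace $T_{i+1}$ by the insertion tableau $P(U_k\,T_{i+1})$.

Call $T$ *catabolizable* if it meets the requirement at every step, and put $\operatorname{wt}T=\prod_k t_{i_k}^{|U_k|}$.

**Theorem A.** *For every dominant datum on the cyclic quiver,*
$$\mathcal K_\lambda=\sum_{T\text{ catabolizable of shape }\lambda}\operatorname{wt}T .$$

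This is a formula of the kind conjectured in [OS1], with no restriction on colours, block sizes or dominant weights. Setting $t_r=0$ gives oriented paths.

For an $r$-partition $\mu$, write
$$\mathcal E(\mu)=\{u\ge1:\mu_u>\mu_{u+r}\}=\{d_1<\dots<d_s\},\qquad d_0=0 .$$
Put $q=t_1\cdots t_r$ and $(q)_n=(1-q)\cdots(1-q^n)$.

**Theorem B.** *Let $r\ge2$ and let $\mu$ be any $r$-partition.*

*(i) $K^-_{\lambda\mu}$ is the sum in Theorem A for blocks of size one coloured $1,\dots,r,1,\dots$.*

*(ii) We have*
$$\sum_\lambda K^+_{\lambda\mu}s_\lambda=\prod_{j=1}^s(q)_{\lfloor (d_j-d_{j-1})/r\rfloor}\cdot\prod_{(u,v)}(1-t_vR_{uv})^{-1}s_\mu ,$$
*where $1\le u,v\le d_s$, $v\equiv u-1 \pmod r$, and either $v>u$ or $v=u-1\notin\mathcal E(\mu)$.*

For example, take $r=2$, $\mu=(\varnothing,1^2)$ and $\lambda=(1,1)$. The tuples $(\boxed2,\boxed4)$ and $(\boxed4,\boxed2)$ give $K^-_{\lambda\mu}=t_1^2t_2+t_1$.

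**Theorem C.**

*(i) If the underlying graph of $Q$ is a path or a cycle, with any orientation, then $H^{>0}(\mathcal W,\mathcal W^\mu)=0$ for every dominant datum. Hence $\mathcal K_\lambda$ has nonnegative coefficients.*

*(ii) For every connected acyclic quiver that is neither Dynkin nor extended Dynkin, vanishing fails for some datum with $\mu=0$.*

*(iii) There is a dominant datum on an acyclic quiver for which some $\mathcal K_\lambda$ has a negative coefficient.*

I do not settle the finite and affine types $D$ and $E$. The formula in Theorem B(ii) is not manifestly positive.

**Remark.** Theorem B(ii) corrects formula (7.3.2) in the arXiv version of [Sh]. For $r=3$ and $\mu=(\varnothing,\varnothing,1)$, that formula gives $K^+_{\lambda\mu}=0$ for all $\lambda\neq\mu$, whereas the definition gives $K^+_{(1,\varnothing,\varnothing),\mu}=t_3$.

Moreover, [Sh, Proposition 4.3], whose proof treats both signs together, fails for the sign $-$. For $\mu=(1^2,1^2,1^2)$ and $m=2$, the function $R^-_\mu$ defined there contains $-t_1t_2\,s_{(1,1^2,21)}$. I therefore use only the definitions from [Sh], and reprove the Finkelberg–Ionov identity in §3.2.

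## 2. Proof of Theorem A

The use of affine Demazure crystals follows [BMP]. The additional device is a circle of rows divided by $r$ moving walls, each carrying its own multiple of a fundamental weight.

### 2.1. Frames and a recursion

Fix $n\ge M+3$ and $N=rn$. Call the elements $j\in\mathbb Z/N$ *rows*, and give them variables $y_j$. A *frame* divides this circle into intervals $I_i$, $i\in\mathbb Z/r$, with $I_{i+1}$ immediately preceding $I_i$. Its *wall* $p_i$ is the last row of $I_{i+1}$. In a given frame we specialize $X_i$ to $\{y_j:j\in I_i\}$.

In frame $1$ all intervals have size $n$. Frame $k+1$ is obtained from frame $k$ by moving the wall $p_{i_k}$ forward by $|A_k|$. Every interval of frame $k$ has more than $|A_k|+\dots+|A_m|$ rows.

Let $H^{[k]}$ be the function (1) for the blocks $k,\dots,m$, with $H^{[m+1]}=1$. Working in frame $k$, write $i=i_k$, $a=|A_k|$ and $p=p_i$. Let $\alpha=(\alpha_1,\dots,\alpha_a)$ be the weight on $A_k$, and put $Y=y_{p+1}+\dots+y_{p+a}$. We claim that
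$$H^{[k]}=\pi_{I_i}\Big(y_{p+1}^{\alpha_1}\cdots y_{p+a}^{\alpha_a}\;H^{[k+1]}[X_i-Y,\ X_{i+1}+t_iY]\Big).\tag{2}$$
Here $\pi_{I_i}$ is Weyl symmetrization in the variables of $I_i$. For $r=1$ the argument of $H^{[k+1]}$ is $X_1-Y+t_1Y$.

To prove (2), note that $s_\gamma$ is the coefficient of $z^\gamma$ in $\prod_u\Omega[z_uX_{\mathrm{colour}(u)}]\prod(1-z_v/z_u)$, the last product being over $u<v$ of equal colour. The operator $R_{uv}$ corresponds to the factor $z_v/z_u$. With $Z=\sum_{j\le a}z_j$ and $Z^*=\sum_{j\le a}z_j^{-1}$, this gives
$$H^{[k]}=[z^\alpha]\prod_{j<l}(1-z_l/z_j)\,\Omega[ZX_i]\,H^{[k+1]}[X_i-Z^*,X_{i+1}+t_iZ^*].$$
Expand the last factor in terms $z^{-\beta}s_\eta[X_i-Z^*]$, where $\beta\ge0$ comes from $t_iZ^*$. Such a term contributes
$$s_{(\alpha+\beta,\eta)}[X_i]=\pi_{I_i}\Big(\prod_j y_{p+j}^{\alpha_j+\beta_j}\,s_\eta[X_i-Y]\Big).$$
If $\eta$ has more than $|I_i|-a$ rows, both sides vanish, because $\alpha+\beta\ge0$. This proves (2).

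### 2.2. Facts about crystals

We use $\widehat{\mathfrak{sl}}_N$-crystals with Kashiwara's tensor convention. Let $\mathsf u_\Lambda$ be the highest element of $B(\Lambda)$. Let $B_s$ be the one-row Kirillov–Reshetikhin crystal. Its elements are the multisets of $s$ rows, and $\tilde f_j$ changes one $j$ to $j+1$.

An element $b$ of $\bigotimes_u B_{\mu_u}$, with $u$ increasing from left to right, is an *array*: the factor $u$ lists the rows containing the letter $u$. Each row is thus a weakly increasing word, and $y^b$ denotes the monomial recording the row lengths. Given a frame, let $T(b)_i$ be the insertion tableau of the rows in $I_i$, read from the last row to the first. Let $J\subset\mathbb Z/N$ be the complement of the set of walls.

Call a subset $D$ of a crystal *Demazure* if every connected component meeting $D$ is isomorphic to some $B(\Lambda)$ and meets $D$ in a Demazure crystal. We use four known facts.

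**(C1)** (RSK.) The $J$-components of the set of arrays are the fibres of $b\mapsto T(b)$. The fibre over $T$ has character $s_{\operatorname{shape}T}$. Its highest element has the rows of $T_i$ in the first rows of $I_i$.

**(C2)** [KMN] There is an isomorphism $B(s\Lambda_p)\otimes B_s\cong B(s\Lambda_{p+1})$, with highest element $\mathsf u_{s\Lambda_p}\otimes(p+1)^s$. Hence, for dominant $\Lambda'$, the element $\mathsf u_{\Lambda'+s\Lambda_p}\otimes(p+1)^s$ is the highest element of a component isomorphic to $B(\Lambda'+s\Lambda_{p+1})$.

**(C3)** [J, LLM] If $D$ is Demazure and $\Lambda'$ is dominant, then $\mathsf u_{\Lambda'}\otimes D$ is Demazure.

**(C4)** [Kas] A Demazure set meets each $j$-string in nothing, in its top element, or in the whole string. Closing $B_w(\Lambda)$ under $\tilde f_j$ gives $B_{\max(w,s_jw)}(\Lambda)$.

Apply (C4) along a reduced word for the longest element of the finite Weyl group of $J$. It follows that the union of the $J$-components meeting a Demazure set $D$ is Demazure. Component by component, its character is the Weyl symmetrization of the character of $D$.

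### 2.3. The induction

Let $\mathcal C_k$ be the set of arrays $b$, in the letters of $A_k,\dots,A_m$, whose tuple $T(b)$ in frame $k$ passes steps $k,\dots,m$. Let $\operatorname{wt}b$ be the weight collected in those steps. Put $\Lambda^k=\sum_l n_l\Lambda_{p_l}$, where the $p_l$ are the walls of frame $k$ and $n_l$ is the first entry of $\mu$ of colour $l$ in these blocks, or $0$ if there is none.

We prove the following by descending induction on $k$.

- **(a)** The set $\mathsf u_{\Lambda^k}\otimes\mathcal C_k$ is Demazure.
- **(b)** Along an $\tilde f_j$-edge inside this set, $\operatorname{wt}$ is multiplied by $t_l$ if $j=p_l$, and is unchanged if $j\in J$.
- **(c)** $\sum_{b\in\mathcal C_k}\operatorname{wt}(b)\,y^b=H^{[k]}$ in frame $k$.

The case $k=m+1$ is trivial. Assume the statements for $k+1$. With the notation of (2), set
$$c=(p+1)^{\alpha_1}\otimes\dots\otimes(p+a)^{\alpha_a},\qquad D=\mathsf u_{\Lambda^k}\otimes c\otimes\mathcal C_{k+1}.$$
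Write $\Lambda^k=\Lambda'+\alpha_1\Lambda_p$. Then $\Lambda^{k+1}=\Lambda'+\alpha'\Lambda_{p+a}$, and dominance of the datum gives $\alpha'\le\alpha_a$. By $a$ applications of (C2), $\mathsf u_{\Lambda^k}\otimes c$ is the highest element of a component isomorphic to $B(\Lambda''+\Lambda^{k+1})$, where
$$\Lambda''=\sum_{j<a}(\alpha_j-\alpha_{j+1})\Lambda_{p+j}+(\alpha_a-\alpha')\Lambda_{p+a}$$
is dominant. This identifies $D$ with $\mathsf u_{\Lambda''}\otimes(\mathsf u_{\Lambda^{k+1}}\otimes\mathcal C_{k+1})$. By (C3), $D$ is Demazure. Every edge inside $D$ comes from an edge inside $\mathsf u_{\Lambda^{k+1}}\otimes\mathcal C_{k+1}$.

*Proof of (a).* Since $\Lambda^k$ is supported on the walls, the operators indexed by $J$ act on the array alone. Consider the $J$-highest array with tuple $T$. By (C1), it has the form $c\otimes b$ exactly when $T$ meets the requirement of step $k$. In that case, the tuple of $b$ in frame $k+1$ is the output of step $k$, because the rows $p+1,\dots,p+a$ have become the last rows of $I_{i+1}$.

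So $D$ and $\mathsf u_{\Lambda^k}\otimes\mathcal C_k$ have the same $J$-highest elements. The first set is stable under all $\tilde e_j$, and the second is a union of $J$-components. Hence the second is the union of the $J$-components meeting $D$. By (C4) it is Demazure.

*Proof of (b).* On $D$ put $\theta(c\otimes b)=t_i^{\,|b|_Y}\operatorname{wt}b$, where $|b|_Y$ counts the letters of $b$ in rows $p+1,\dots,p+a$. A $p$-edge raises $|b|_Y$ by one, a $(p+a)$-edge lowers it by one, and other edges preserve it. So (b) for frame $k+1$ shows that $\theta$ obeys the rule (b) for frame $k$.

In $B(\Lambda)$, the number of $j$-edges on a directed path from the highest element depends only on the endpoint. Thus $\theta$ extends, with the same rule, to all components meeting $D$. The extension is constant on $J$-components. At a $J$-highest element of $D$ it equals $\operatorname{wt}$, since there $|b|_Y=|U_k|$. Hence $\theta=\operatorname{wt}$ on $\mathcal C_k$, which proves (b).

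*Proof of (c).* By (c) for $k+1$, the sum $\sum_D\theta\, y^{c\otimes b}$ is the expression inside $\pi_{I_i}$ in (2). It is already symmetric in the variables of every other interval. Since $\theta$ is constant on $J$-components, (C4) and (2) give (c).

For $k=1$, statement (c) and (C1) give $H^{[1]}=\sum_T\operatorname{wt}(T)\,s_{\operatorname{shape}T}$ in $n>M$ variables of each colour. This proves Theorem A. ∎

## 3. Proof of Theorem B

We work over the fraction field of $\mathbb Q[[t_1,\dots,t_r]]$. The symbol $\doteq$ means equality up to a nonzero scalar. Congruences are modulo $r$.

### 3.1. An operator that moves a column

The operator $\mathsf D$ below was suggested by the Demazure recursion for the modules in [K1]. For distinct colours $i,j$ and a parameter $\tau$, define
$$\begin{aligned}
\mathsf A(z)f&=\Omega[zX_i]\,f[X_i-z^{-1},X_j+\tau z^{-1}],\\
\mathsf B(z)f&=\Omega[zX_j]\,f[X_j-z^{-1}],\\
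\mathsf D(w)f&=\Omega[-wX_j]\,f[X_i-(\tau w)^{-1},X_j+w^{-1}].
\end{aligned}$$
A subscript $n$ denotes the coefficient of the $n$-th power of the variable. As in §2.1, a word in the $\mathsf A_m$ and $\mathsf B_n$ applied to $1$ gives $\prod(1-\tau R_{uv})^{-1}s_\gamma$. Here $\gamma$ lists the subscripts, and the product is over pairs with an $\mathsf A$ at $u$ to the left of a $\mathsf B$ at $v$. All these operators commute with functions of the other alphabets, and $\mathsf D_01=1$.

Direct substitution gives
$$\mathsf D(w)\mathsf A(z)=-\tfrac z{\tau w}\mathsf A(z)\mathsf D(w),$$
$$\big(\mathsf D(w)\mathsf B(z)+\tfrac wz\mathsf B(z)\mathsf D(w)\big)f=\sum_{l\in\mathbb Z}(z/w)^l\,f[X_i-(\tau z)^{-1}].$$
The last function involves only nonpositive powers of $z$. Therefore
$$\mathsf D_l\mathsf A_m=-\tau^{-1}\mathsf A_{m-1}\mathsf D_{l+1},\qquad \mathsf D_l\mathsf B_n=-\mathsf B_{n+1}\mathsf D_{l-1}\quad\text{if } l+n>0.\tag{3}$$
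In particular,
$$\begin{aligned}\mathsf D_0\mathsf A_m\mathsf B_n&=\tau^{-1}\mathsf A_{m-1}\mathsf B_{n+1}\mathsf D_0&&(n\ge0),\\ \mathsf D_0\mathsf B_n\mathsf A_m&=\tau^{-1}\mathsf B_{n+1}\mathsf A_{m-1}\mathsf D_0&&(n\ge1).\end{aligned}\tag{4}$$

For $1\le k\le r$, let $\delta=1$ if $k=r$ and $\delta=0$ otherwise. Let $\ell_k(\mu)$ be the last nonzero position of colour $k$ in $\mu$. If there is none, let it be the integer in $(-r,0]$ congruent to $k$. With $\epsilon_0=0$, put
$$\sigma_k\mu=\mu+\sum_{\substack{0\le u\le\ell_k(\mu)\\u\equiv k}}(\epsilon_{u+1}-\epsilon_u),\qquad \mu[v]=\mu+\sum_{\substack{1\le u\le v\\ u\equiv v}}(\epsilon_{u-1}-\epsilon_u).$$
Thus $\sigma_k$ moves the first column of $\mu^{(k)}$ to $\mu^{(k+1)}$, lengthening it by $\delta$.

Suppose $\lambda\ne\varnothing$ has last nonzero position $p$, and $k\equiv p-1$. Then $\lambda'=\lambda[p]$ is an $r$-partition and $\lambda=\sigma_k\lambda'$. Passing to $\lambda'$ lowers $\sum_u u(\lambda_u-\lambda_{u+r})$ by one. We will induct on this quantity.

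### 3.2. The sign $-$

Let $H_\lambda=\prod_{u<v,\ v\equiv u+1}(1-t_uR_{uv})^{-1}s_\lambda$. Trailing zeros do not affect it. Raising operators and straightening only increase partial sums, so $H_\lambda=s_\lambda+(\text{higher terms})$.

Take $\lambda=\sigma_k\lambda'$ as above, and $(i,j,\tau)=(k,k+1,t_k)$. We claim that
$$\mathsf D_\delta H_{\lambda'}\doteq H_\lambda.\tag{5}$$
Work on positions $1,\dots,p$ and expand all factors with $u\not\equiv k$. These never lower an entry of colour $k+1$. Each term is therefore a word $\mathsf{AB}\cdots\mathsf{AB}$, preceded by one $\mathsf B$ if $k=r$, in which every $\mathsf B$ has a nonnegative subscript. Moving $\mathsf D_\delta$ to the right by (3) and (4) gives (5).

**Lemma 1.** *$\phi H_\lambda$ is a linear combination of the $s_\kappa$ with $\kappa\le\lambda$.*

*Proof.* Substitution gives
$$\phi\,\mathsf D(w)\phi^{-1}f=\Omega[w(t_kX_k-X_{k+1})]\,f[X_k-(t_kw)^{-1}].\tag{6}$$
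So $\phi\mathsf D_\delta\phi^{-1}$ is a combination of the operators $e_l[X_{k+1}]\,\mathsf S_{\delta-l}$, $l\ge0$, where $\mathsf S_m$ is Bernstein's operator $s_\alpha\mapsto s_{(m,\alpha)}$ in $X_k$. By (5) and induction, it suffices to show that if $\kappa\le\mu$ and $s_\nu$ occurs in $e_l\mathsf S_{\delta-l}s_\kappa$, then $\nu\le\sigma_k\mu$.

Put $\alpha=\kappa^{(k)}$. Straightening gives
$$\nu^{(k)}=(\alpha_1-1,\dots,\alpha_h-1,\ \delta-l+h,\ \alpha_{h+1},\dots)$$
for some $h\ge0$. Also $\nu^{(k+1)}/\kappa^{(k+1)}$ is a vertical strip of size $l$.

Fix any $p\ge1$, and put $\chi=1$ if $p\equiv k$ and $\chi=0$ otherwise. If $[1,p]$ has $a$ positions of colour $k$, then it has $a+\delta-\chi$ positions of colour $k+1$. If $h\ge a$, we get $|\nu|_p\le|\kappa|_p+\delta-\chi$. If $h<a$, we get $|\nu|_p\le|\kappa|_p+\delta-\alpha_a$. Hence
$$|\nu|_p\le\begin{cases}\delta+|\mu|_p,&p\not\equiv k,\\ \delta+\max(|\mu|_p-1,\ |\mu|_{p-1}),&p\equiv k.\end{cases}$$
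The right side equals $|\sigma_k\mu|_p$. ∎

The coefficient of $s_\lambda$ in $\phi H_\lambda$ is nonzero, since it is $1$ at $t=0$. By the uniqueness in §1.1, $P^+_\lambda\doteq\phi H_\lambda$, and $(P^-_\lambda)$ is the Hall dual basis of $(H_\lambda)$. Thus $H_\mu=\sum_\lambda K^-_{\lambda\mu}s_\lambda$, and Theorem A gives Theorem B(i).

### 3.3. Two lemmas for the sign $+$

For $\gamma\in\mathbb Z^p$ and $S\subset\mathbb Z$, put $F^p_S(\gamma)=\prod(1-t_vR_{uv})^{-1}s_\gamma$. The product is over $1\le u,v\le p$ with $v\equiv u-1$ such that $v>u$ or $v=u-1\notin S$. For $1\le v<p$ and $v\notin S$, the definition gives
$$F^p_S(\gamma)=F^p_{S\cup\{v\}}(\gamma)+t_vF^p_S(\gamma+\epsilon_{v+1}-\epsilon_v).\tag{7}$$

Let $C=\prod_{v\equiv u-1}(1-t_vx_u/x_v)^{-1}$, which is symmetric in each colour. Let $N_S=\prod(1-t_vx_u/x_v)$ over the pairs with $v\equiv u-1$ such that $v<u-1$ or $v=u-1\in S$. The Schur coefficients of $F^p_S(\gamma)$ are multiplicities in $C\cdot\pi(x^\gamma N_S)$.

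**Lemma 2.** *Let $1\le v\le p$, $v\equiv p$ and $v\notin S$. Suppose that $v-1$ is the largest element of $S$ in its congruence class. Let $v=u_1<\dots<u_b$ be the progression of step $r$ that stops at its first element in $S\cup\{p\}$. Suppose that either $b=1$ and $\gamma_p=-1$, or $b\ge2$ and $\gamma_{u_1}+1=\gamma_{u_2}=\dots=\gamma_{u_b}$. Then $F^p_S(\gamma)=0$.*

*Proof.* If $b=1$, no operator raises the last entry $-1$, so every term vanishes.

Let $b\ge2$. The factors of $N_S$ that pair some $u_j$ with a position outside $[u_1,u_b]$ have a product symmetric in $x_{u_1},\dots,x_{u_b}$. Among the remaining factors, $x_{u_j}$ is a numerator $\max(j-2,0)$ times and a denominator $\max(b-1-j,0)$ times.

Remove from $x^{\gamma+\rho}N_S$ the symmetric product and a power of $x_{u_1}\cdots x_{u_b}$, so that $\gamma+\rho$ contributes the exponents $(b-2,b-2,b-3,\dots,0)$. In every remaining monomial, all $b$ exponents lie in $[0,b-2]$. Two of them coincide, so the antisymmetrization is zero. ∎

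Put $G_\mu=F^{d_s}_{\mathcal E(\mu)}(\mu)$ and $c_g=1/(q)_{\lfloor g/r\rfloor}$.

**Lemma 3.**

*(a) $F^g_\varnothing(0)=c_g$.*

*(b) $F^p_{\mathcal E(\mu)}(\mu)=c_{p-d_s}G_\mu$ for $p\ge d_s$.*

*(c) The coefficient of $s_\mu$ in $G_\mu$ is $\prod_jc_{d_j-d_{j-1}}$.*

*Proof.* (a) Let $1=u_1<\dots<u_b$ be the positions of colour $1$. In $x^\rho N_\varnothing$, the exponent of $x_{u_j}$ lies in $[0,b-2]$ for $j\ge2$, and that of $x_1$ lies in $[0,b-1]$. A term survives antisymmetrization only if the latter is $b-1$, that is, only if it uses no factor involving $x_1$. Deleting position $1$ and inducting gives $\pi N_\varnothing=1$.

By Cauchy's formula, the trivial character has multiplicity $\sum_{\ell(\alpha)\le\lfloor g/r\rfloor}q^{|\alpha|}=c_g$ in $C$.

(b) No operator increases the total weight on the positions beyond $d_s$. If $s_\gamma\neq0$, the sum of these entries is nonnegative in each colour. So all these sums are zero, and no operator crossing $d_s$ is used. In that case $s_\gamma$ is the product of the Jacobi–Trudi functions of its head and its tail. Now apply (a).

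(c) If $s_{\mu+\beta}=\pm s_\mu$, then $\beta=w(\mu+\rho)-(\mu+\rho)$ for a colour-preserving $w$. Thus $|\beta|_{d_j}\le0$, with equality only if $w$ preserves $[1,d_j]$. Every operator in $G_\mu$ contributes a nonnegative amount to $|\beta|_{d_j}$. Hence $w$ and the operators used preserve each interval $(d_{j-1},d_j]$. On such an interval $\mu$ is constant in each colour, so the interval contributes $c_{d_j-d_{j-1}}$ by (a). ∎

### 3.4. Orthogonality

Let $\overline{\mathsf D}$ be the operator $\mathsf D$ for $(i,j,\tau)=(k+1,k,t_k)$. The Hall adjoint of (6) is $\overline{\mathsf D}((t_kw)^{-1})$. Hence
$$\langle g,\phi\,\mathsf D_\delta f\rangle=t_k^{\delta}\langle\overline{\mathsf D}_{-\delta}\,g,\phi f\rangle.\tag{8}$$

**Lemma 4.** *$\overline{\mathsf D}_{-\delta}G_\kappa$ is a linear combination of the $G_\mu$ with $\sigma_k\mu=\kappa$.*

*Proof.* Put $S=\mathcal E(\kappa)$, and choose $p\equiv k+1$ with $p>\max(S\cup\{0\})$. By Lemma 3(b), $G_\kappa\doteq F^p_S(\kappa)$.

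Expand the factors with $v\not\equiv k$. These never lower an entry of colour $k$. Each term is a word in $\mathsf A$ (now colour $k+1$) and $\mathsf B$ (now colour $k$). A pair of positions $u,u+1$ with $u\equiv k$ contributes $\mathsf B_n\mathsf A_m$ with $n\ge1$ if $u\in S$, and $\mathsf A_m\mathsf B_n$ with $n\ge0$ otherwise. If $k=r$ there is also an initial $\mathsf A$. By (3) and (4),
$$\overline{\mathsf D}_{-\delta}G_\kappa\doteq F^p_S(\kappa[p]).$$
Apply (7) successively at $p-1,\ p-1-r,\dots,\ \ell_k(\kappa)+r$. This gives
$$F^p_S(\kappa[p])=\sum_{\substack{\ell_k(\kappa)<v\le p\\ v\equiv p}}t_k^{(p-v)/r}\,F^p_{S\cup\{v-1\}}(\kappa[v]).$$
There are three kinds of term.

- If $v\le0$, then $k<r$ and $\kappa^{(k)}=\varnothing$. So $\sigma_k\kappa=\kappa$, and the term is a multiple of $G_\kappa$.
- If $v\ge1$ and $v\notin S$, the term vanishes by Lemma 2.
- If $v\in S$, then $\mu=\kappa[v]$ is an $r$-partition with $\sigma_k\mu=\kappa$. Ignoring $0$, the set $\mathcal E(\mu)$ is $S\cup\{v-1\}$, possibly with $v$ removed. If $v$ is removed, this does not change the term, by (7) and Lemma 2 applied to $\mu+\epsilon_{v+1}-\epsilon_v$. So the term is a multiple of $G_\mu$ by Lemma 3(b). ∎

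We now show that $\langle G_\kappa,\phi H_\lambda\rangle\ne0$ implies $\kappa=\lambda$. For $\lambda=\varnothing$ this holds by degree. Otherwise write $\lambda=\sigma_k\lambda'$ as in §3.1. By (5), (8) and Lemma 4, there is $\mu$ with $\sigma_k\mu=\kappa$ and $\langle G_\mu,\phi H_{\lambda'}\rangle\ne0$. By induction $\mu=\lambda'$, so $\kappa=\lambda$.

Since $P^+_\lambda\doteq\phi H_\lambda$, the function $G_\mu$ is proportional to the element of the Hall dual basis corresponding to $P^+_\mu$. That element is $\sum_\lambda K^+_{\lambda\mu}s_\lambda$. Lemma 3(c) and $K^+_{\mu\mu}=1$ determine the scalar, which proves Theorem B(ii). ∎

## 4. Proof of Theorem C

### 4.1. Paths and cycles

Let $V_i$ have a basis indexed by the positions of colour $i$. Put $G=\prod GL(V_i)$, and let $B=\prod B_i$ be the lower triangular Borel subgroup. By [OS1, §2],
$$H^p(\mathcal W,\mathcal W^\mu)=H^p\Big(G/B,\ G\times^B\big(\mathbb C_\mu\otimes\textstyle\bigotimes_h\operatorname{Sym}U_h^*\big)\Big).\tag{9}$$
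For $h:i\to j$, the space $U_h\subset\operatorname{Hom}(V_i,V_j)$ is spanned by the matrix units indexed by the pairs $(u,v)$ in (1). It is a *staircase*, meaning that it is stable under $B_i$ and $B_j$ separately. We prove that the right side of (9) vanishes for $p>0$, for arbitrary staircases.

A *van der Kallen module* is the quotient of a Demazure module by the sum of its proper Demazure submodules. Write $\mathsf P$ for the dual of a Demazure module and $\mathsf Q$ for the dual of a van der Kallen module. The trivial module is of both types. We use three known theorems.

**(V1)** [vdK1] $H^p(B_i,\mathsf P\otimes\mathsf Q)=0$ for $p>0$.

**(V2)** (Polo, Mathieu; see [vdK2, Chapter 6].) The class of modules filtered by modules of type $\mathsf P$ is closed under tensoring with dominant characters and with finite-dimensional $GL(V_i)$-modules.

**(V3)** [FKM, Theorem A] Each symmetric power of a staircase has a bimodule filtration whose subquotients are outer products of a Demazure module and a van der Kallen module.

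Zero rows and columns are harmless in (V3), since they only pad the indexing compositions with zeros. Reflecting a staircase in the antidiagonal exchanges its two sides. So, after dualizing, we may filter $\operatorname{Sym}^dU_h^*$ by modules $\mathsf P\boxtimes\mathsf Q$ with $\mathsf P$ at whichever end of $h$ we choose.

Walk along the path or cycle, ignoring the orientation. On each edge put $\mathsf P$ at the end we leave and $\mathsf Q$ at the end we reach. Every vertex receives at most one factor of each type.

Let $L=\boxtimes_i L_i$ be an irreducible $G$-module. Its multiplicity space in (9) is
$$H^p\Big(B,\ L^*\otimes\mathbb C_\mu\otimes\textstyle\bigotimes_h\operatorname{Sym}U_h^*\Big).$$
In each multidegree, the coefficient module has a finite filtration with subquotients
$$\boxtimes_i\,\big(L_i^*\otimes\mathbb C_{\mu^{(i)}}\otimes\mathsf P_i\otimes\mathsf Q_i\big).$$
These have no higher cohomology, by (V2), (V1) and the Künneth formula. This proves (i). ∎

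### 4.2. Wild quivers

We use the Koszul complex, as in the Kempf–Weyman technique. For quivers with several loops, compare the negative results on null-cones in [VX].

Let $\langle\alpha,\beta\rangle_Q=\sum_i\alpha_i\beta_i-\sum_{i\to j}\alpha_i\beta_j$ be the Euler form. By Kac's theorem, $Q$ has an indecomposable representation whose dimension vector satisfies $\langle\alpha,\alpha\rangle_Q<0$. It is not projective. Let $\beta$ be the dimension vector of its Auslander–Reiten translate. Then $\langle\,\cdot\,,\beta\rangle_Q=-\langle\alpha,\,\cdot\,\rangle_Q$, so
$$\langle\alpha,\beta\rangle_Q>0,\qquad \sum_{i\to j}\beta_j+\sum_{j\to i}\alpha_j=\alpha_i+\beta_i\quad\text{for each }i.\tag{10}$$

List the vertices so that arrows go forward. Run through this list twice, first with block sizes $\beta_i$ and then with block sizes $\alpha_i$, omitting empty blocks. Take $\mu=0$.

Let $E$ be the space of representations of dimension $\alpha+\beta$. Let $Y=\prod_i\operatorname{Gr}(\alpha_i,\alpha_i+\beta_i)$, with tautological subbundles $\mathcal S_i$ and quotient bundles $\mathcal R_i$. Then $\mathcal W\subset Y\times E$ is the variety of representations with a subrepresentation of dimension $\alpha$. It is cut out by a regular section of $\xi^*$, where $\xi=\bigoplus_{i\to j}\mathcal S_i\otimes\mathcal R_j^*$. The section vanishes on $Y\times\{0\}$, so its Koszul complex gives
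$$R\Gamma(\mathcal W,\mathcal O)\otimes^{L}_{\mathbb C[E]}\mathbb C_0\cong\bigoplus_lR\Gamma(Y,\Lambda^l\xi)[l].$$

By (10), $\det\xi$ is the canonical bundle of $Y$. So the right side has nonzero cohomology in degree $\dim Y-\operatorname{rk}\xi=\langle\alpha,\beta\rangle_Q>0$. If $H^{>0}(\mathcal W,\mathcal O)$ were zero, the left side would lie in degrees $\le0$. This proves (ii). ∎

### 4.3. A negative coefficient

Take vertices $c$ and $u_l,v_l$ for $l=1,2,3$, with one arrow $c\to u_l$ and two arrows $v_l\to u_l$. Run twice through the list $c,v_1,v_2,v_3,u_1,u_2,u_3$. All blocks have size $1$, except that the second block at each $u_l$ has size $2$.

Let $\mu$ be $(1,1,1)$ at each $u_l$ and zero elsewhere. Let $\lambda$ be $(2,1)$ at $c$, $(1,1)$ at each $v_l$, and empty at each $u_l$. We compute the coefficient of $\prod_ht_h$ in $\mathcal K_\lambda$.

An arrow with variables $x$ at its tail and $y$ at its head contributes
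$$(x_1+x_2)(y_1^{-1}+y_2^{-1}+y_3^{-1})-x_2/y_1 .$$
Suppose the second summand is chosen for exactly $j$ of the three arrows into $u_l$. The multiplicity at $u_l$ is $1$ for $j=0,3$ and $0$ for $j=1,2$. The multiplicity at $v_l$ is $1$ for $j=0$. It is $-1$ for $j=3$, since $\pi(x_2^2)=-s_{11}$.

So each $l$ contributes $(x_1+x_2)+x_2$ at $c$. Finally,
$$\pi\big((x_1+2x_2)^3\big)=s_3+6s_{21}-8s_{21},$$
so the coefficient is $-2$. This proves (iii). ∎
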